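\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{Fra\"iss\'e}

\begin{document}

\title[\Fr\ Banach spaces]{\Fr\ Banach spaces.\\ Amenability, stability and smoothness}
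\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gurari\u{\i} space and the spaces $L_p[0,1]$, $p\neq 4,6,8,\ldots$, are the only known \Fr\ Banach spaces. We prove that a reflexive \Fr\ space is isometric to some $L_p[0,1]$ whenever its isometry group is amenable, and also whenever its norm is stable. In particular, the $L_p$-spaces are the only reflexive \Fr\ spaces whose finite-dimensional subspaces have the approximate Ramsey property.

Without any assumption on the group, we show that $\ell_2$ is the only \Fr\ space with a $C^\infty$-smooth norm. This solves the \Fr\ case of a problem of Cabello S\'anchez, Ferenczi and Randrianantoanina.
\end{abstract}
\maketitle

\section*{Introduction}

C\'uth, Dole\v{z}al, Doucha and Kurka \cite{CDDK} showed that the isometry classes of the Gurari\u{\i} space and of $L_p[0,1]$ are $G_\delta$-sets in their Polish spaces of Banach spaces. They pointed out that these examples are \Fr\ limits and that no other \Fr\ limit was known. Spaces with a $G_\delta$ isometry class have since been characterized \cite{CRD}, and they include many spaces $L_p(L_q)$ and some Orlicz sequence spaces \cite{CRD,dRF}. No new \Fr\ space has emerged. Whether the Gurari\u{\i} space and the spaces $L_p[0,1]$, $p\neq4,6,8,\ldots$, are the only ones is a problem of Ferenczi, L\'opez-Abad, Mbombo and Todorcevic \cite{FLMT}. It is an approximate, multidimensional form of Mazur's rotation problem; see \cite{CFR} for a survey and \cite{dRF} for a recent account.

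All the known \Fr\ spaces have an extremely amenable isometry group \cite{GM,GP,BLLM}. For a \Fr\ space, this is equivalent to the approximate Ramsey property of its finite-dimensional subspaces \cite{FLMT}. Our main result says that, among reflexive spaces, plain amenability already leaves no room for a new example.

\begin{thmx}\label{thm:A}
For a reflexive \Fr\ space $X$ the following assertions are equivalent.
\begin{enumerate}
\item $X$ is isometric to $L_p[0,1]$ for some $p\in(1,\infty)\setminus\{4,6,8,\ldots\}$.
\item The isometry group of $X$ is extremely amenable.
\item The isometry group of $X$ is amenable.
\item $X$ is stable in the sense of Krivine and Maurey.
\item For some $p\in[1,\infty]$, the space $X\oplus_pX$ is finitely representable in $X$.
\end{enumerate}
\end{thmx}

No lattice or function space structure is assumed here. The exponent $p$ comes from the following result, which needs only almost transitivity.

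\begin{thmx}\label{thm:B}
Let $X$ be a reflexive almost transitive space. If $X$ is stable or has an amenable isometry group, then $X\oplus_pX$ is finitely representable in $X$ for some $p\in(1,\infty)$ (see Theorem~\ref{thm:sums}).
\end{thmx}

Condition (5) also bears on \cite[Question~4]{CDDK}: a generic $QSL_p$-space, $p\in(1,2)\cup(2,\infty)$, cannot be \Fr\ (see Corollary~\ref{cor:QSL}).

For smooth norms we need no hypothesis on the group. The second part of the next theorem solves \cite[Problem~5.20]{CFR} for \Fr\ spaces.

\begin{thmx}\label{thm:C}
\begin{enumerate}
\item A \Fr\ space which is isomorphic to $\ell_2$ and has a $C^3$-smooth norm is isometric to $\ell_2$ (see Theorem~\ref{thm:C3}).
\item A \Fr\ space with a $C^\infty$-smooth norm is isometric to $\ell_2$ (see Corollary~\ref{cor:Cinfty}).
\end{enumerate}
\end{thmx}

We do not solve the problem from \cite{FLMT} in full. Non-reflexive spaces are not treated. In the reflexive case, Theorem~\ref{thm:A} makes the problem equivalent to the amenability of the isometry group, which we have not been able to derive from the \Fr\ property alone.

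Let us describe the proofs and their sources. The closest earlier work known to us is that of Ferenczi and L\'opez-Abad \cite{FL}. They study the problem through $1$-complemented subspaces generated by a given subspace, and they characterize $L_p$ among reflexive rearrangement invariant spaces. We use their point of view in Subsection~\ref{subsec:end}. The main new step is Proposition~\ref{prop:additive}, where we amalgamate along all the directions of a discrete cube to show that the duality map is additive on $\ell_p$-orthogonal vectors. Theorem~\ref{thm:B} combines Day's convexity argument, Krivine's theorem and concentration of measure. Krivine's theorem was applied to almost transitive norms by Dilworth and Randrianantoanina \cite{DR}. Theorem~\ref{thm:C} rests on Deville's theorem \cite{De} and on a random perturbation of a Euclidean plane. The idea that even exponents obstruct homogeneity is taken from the case of $L_{2k}$, see \cite{Ra}.

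\section{Preliminaries}

This section fixes the notation and collects the known results that we use.

\subsection{Notation}
All spaces are real, and $X$ always denotes a separable infinite-dimensional Banach space. We write $B_X$ and $S_X$ for its unit ball and sphere, and $Y\equiv Z$ if $Y$ and $Z$ are linearly isometric. The group $\Iso(X)$ of surjective linear isometries carries the strong operator topology. It is \emph{amenable} if each of its continuous affine actions on a nonempty compact convex set has a fixed point.

The space $X$ is \emph{almost transitive} if the orbits of $\Iso(X)$ on $S_X$ are dense. It is \emph{stable} \cite{KM} if
\[
\lim_n\lim_m\|x_n+y_m\|=\lim_m\lim_n\|x_n+y_m\|
\]
for all bounded sequences for which both sides exist. A norm is $C^k$-smooth if it is of class $C^k$ on $X\setminus\{0\}$ in the Fr\'echet sense.

\subsection{Notions and results from \cite{FLMT}}
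A linear map $T$ is a \emph{$\delta$-embedding} if $(1+\delta)^{-1}\|x\|\leq\|Tx\|\leq(1+\delta)\|x\|$ for every $x$.

\begin{definition}
The space $X$ is \emph{\Fr} if for all $n\in\Nat$ and $\eps>0$ there is $\delta>0$ with the following property. Whenever $E\subseteq X$ is $n$-dimensional and $S,T\colon E\to X$ are $\delta$-embeddings, there is $g\in\Iso(X)$ with $\|gS-T\|\leq\eps$.
\end{definition}

In particular, \Fr\ spaces are almost transitive. The space $L_p[0,1]$ is \Fr\ if and only if $p\neq4,6,8,\ldots$, see \cite{FLMT,Ra}.

\begin{fact}\label{fact:fraisse}
Let $X$ be a \Fr\ space.
\begin{enumerate}[(a)]
\item Every separable space finitely representable in $X$ embeds isometrically into $X$ \textup{(\cite{FLMT}; see also \cite[Theorem~9.9]{CRD})}.
\item Every sequence $(x_k,y_k)$ in $B_X\times B_X$ has a subsequence which converges after each pair is moved by a suitable isometry \textup{(\cite[Theorem~5.13]{FR})}.
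\item If $1\leq p<\infty$, and $X$ and $L_p[0,1]$ are finitely representable in each other, then $X\equiv L_p[0,1]$.
\end{enumerate}
\end{fact}

Part (c) is trivial for $p=2$. Otherwise both isometry classes are $G_\delta$-sets, by \cite{CRD} and \cite[Theorem~3.4]{CDDK}, and \cite[Lemma~3.1]{CDDK} applies.

\begin{lemma}\label{lem:amalg}
Let $X$ be \Fr. Let $Y_1,\ldots,Y_m$ be separable spaces finitely representable in $X$, and let $j_i\colon Z\to Y_i$ be isometric embeddings of a finite-dimensional space. Then there are isometric embeddings $T_i\colon Y_i\to X$ such that $T_ij_i$ does not depend on $i$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:fraisse}(a) we may assume that $Y_i\subseteq X$. Choose $g_{i,n}\in\Iso(X)$ with $\lim_n g_{i,n}j_i=j_1$. The maps $y\mapsto(g_{i,n}y)_n$ embed the spaces $Y_i$ into an ultrapower of $X$ and agree on $Z$. Their ranges span a separable space, to which Fact~\ref{fact:fraisse}(a) applies again.
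\end{proof}

\begin{fact}[\cite{CS}]\label{fact:uc}
A reflexive almost transitive space is uniformly convex and uniformly smooth. Consequently, it has nontrivial type and finite cotype.
\end{fact}

\subsection{The duality map}
Let $X$ be uniformly convex and uniformly smooth, and fix $p\in(1,\infty)$. The duality map $J\colon X\to X^*$ is given by
\[
Jx(w)=\frac1p\,\frac{d}{dt}\Big|_{t=0}\|x+tw\|^p .
\]
It is a homeomorphism, and $Jx$ is the unique functional with $\|Jx\|=\|x\|^{p-1}$ and $Jx(x)=\|x\|^p$. If $x$ and $w$ lie in a subspace, then $Jx(w)$ may be computed in that subspace. The following criterion is due to Calvert \cite{Ca}.

\begin{lemma}\label{lem:calvert}
A closed subspace $Y\subseteq X$ is $1$-complemented if and only if $J(Y)$ is a linear subspace of $X^*$. In particular, the intersection of two $1$-complemented subspaces is $1$-complemented.
\end{lemma}
\begin{proof}
Let $P$ be a contractive projection onto $Y$. Smoothness gives $P^*Jy=Jy$ for $y\in Y$, and strict convexity gives $Px=x$ whenever $P^*Jx=Jx$. Hence $J(Y)=P^*X^*$. Conversely, if $J(Y)$ is linear, then restriction to $Y$ is a linear isometry of $J(Y)$ onto $Y^*$. Its inverse, viewed as a map $Y^*\to X^*$, is the adjoint of a contractive projection onto $Y$. The last assertion follows because $J$ is injective.
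\end{proof}

\section{Almost transitive spaces and $\ell_p$-sums}

Here we prove Theorem~\ref{thm:B}, which we restate.

\begin{theorem}\label{thm:sums}
Let $X$ be reflexive and almost transitive. Suppose that $\Iso(X)$ is amenable or that $X$ is stable. Then $X\oplus_pX$ is finitely representable in $X$ for some $p\in(1,\infty)$.
\end{theorem}

The two alternative hypotheses are used only in the next lemma. A random variable $h$ is \emph{symmetric} if $-h$ has the same distribution as $h$.

\begin{lemma}\label{lem:day}
Let $X$ be as in Theorem~\ref{thm:sums}, let $E\subseteq X$ be finite-dimensional, and let $R,\eps>0$. There is a symmetric random element $h$ of $\Iso(X)$, with finitely many values, such that
\[
\big|\E\|y+hx\|-\E\|y+hx'\|\big|\leq\eps,\qquad
\big|\E f(hx)^2-\E f(hx')^2\big|\leq\eps
\]
for all $y\in RB_X$, $f\in B_{X^*}$ and $x,x'\in E$ with $\|x\|=\|x'\|\leq R$.
\end{lemma}
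\begin{proof}
Let $I$ be the disjoint union of $RB_X$ and $B_{X^*}$. For $x\in RB_X$ define $F_x\in\ell_\infty(I)$ by $F_x(y)=\|y+x\|$ and $F_x(f)=f(x)^2$. The map $x\mapsto F_x$ is Lipschitz. The natural action of $\Iso(X)$ on $I$ induces an isometric representation $\pi$ on $\ell_\infty(I)$ with $\pi(g)F_x=F_{gx}$.

Symmetry of $h$ can be arranged at the end, by multiplying by an independent sign. By compactness it suffices to treat finitely many pairs $(x_j,x_j')$, $j\leq r$, with $\|x_j\|=\|x_j'\|\leq R$. So we must show that $0$ lies in the closed convex hull of
\[
\big\{(F_{gx_j}-F_{gx_j'})_{j\leq r}\colon g\in\Iso(X)\big\}\subseteq\ell_\infty(I)^r .
\]
Suppose it does not. Then there are $\lambda_j\in\ell_\infty(I)^*$ such that the Lipschitz functions $u_j(x)=\lambda_j(F_x)$ satisfy
\[
\sum_{j}\big(u_j(gx_j)-u_j(gx_j')\big)\geq1,\qquad g\in\Iso(X).
\]
Put $u=(u_j)_{j\leq r}\colon RB_X\to\Rea^r$. Let $\mathcal K$ be the closed convex hull of $\{u\circ g\colon g\in\Iso(X)\}$ in the topology of pointwise convergence. This is a compact set of equi-Lipschitz maps, so $\Iso(X)$ acts on it continuously and affinely by $v\mapsto v\circ g^{-1}$. Every $v\in\mathcal K$ satisfies $\sum_j(v_j(x_j)-v_j(x_j'))\geq1$. By almost transitivity, a fixed point would be constant on spheres. Hence there is no fixed point, and $\Iso(X)$ is not amenable.

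So $X$ is stable. By Grothendieck's double limit criterion, the set $\{F_x\colon x\in RB_X\}$ is relatively weakly compact. Indeed, the criterion holds on $RB_X$ by stability and on $B_{X^*}$ by reflexivity. By Gantmacher's theorem, the operator $\lambda\mapsto(\lambda(F_x))_{x}$ from $\ell_\infty(I)^*$ to $\ell_\infty(RB_X)$ is weakly compact. It maps $\lambda_j\circ\pi(g)$ to $u_j\circ g$. Thus the norm-closed convex hull of the orbit of $u$ is a weakly compact subset of $\mathcal K$ on which $\Iso(X)$ acts by isometries. The Ryll-Nardzewski theorem gives a fixed point, a contradiction.
\end{proof}

We also need a standard variance bound \cite[Theorem~11.8]{BLM}. If $\xi_1,\ldots,\xi_n$ are independent symmetric random vectors with $\|\xi_i\|\leq b$ and $Z=\|\sum_i\xi_i\|$, then
\begin{equation}\label{eq:var}
\Var Z\leq 8b\,\E Z+2\sup_{\|f\|\leq1}\sum_i\E f(\xi_i)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
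Choose finite-dimensional subspaces $E_1\subseteq E_2\subseteq\cdots$ whose union $D$ is dense in $X$. By Dvoretzky's theorem we may assume that $E_k$ contains unit vectors $v_1,\ldots,v_k$ with $\sum_if(v_i)^2\leq4$ for every $f\in B_{X^*}$. Let $h^k$ be given by Lemma~\ref{lem:day} for $E=E_k$, $R=k$ and $\eps=1/k$. Since $\sum_i\E f(h^kv_i)^2\leq4$, we have
\begin{equation}\label{eq:weak}
\E f(h^kx)^2\leq 5\|x\|^2/k,\qquad x\in E_k,\ f\in B_{X^*}.
\end{equation}

Let $h_1^k,h_2^k,\ldots$ be independent copies of $h^k$. Fix a unit vector $e\in E_1$ and a free ultrafilter $\mathcal U$ on $\Nat$, and put
\[
\psi(a)=\lim_{k\to\mathcal U}\E\Big\|\sum_ia_ih_i^ke\Big\|,\qquad a\in c_{00}.
\]
This is a norm for which the unit vectors form a normalized $1$-unconditional basis. It has finite cotype, because $L_1(X)$ does by Fact~\ref{fact:uc}.

Let $x_1,\ldots,x_n\in D$ and $Z_k=\|\sum_ih_i^kx_i\|$. Using Lemma~\ref{lem:day} conditionally on the other summands, we may replace the vectors $x_i$ by $\|x_i\|e$ one at a time. Together with \eqref{eq:var} and \eqref{eq:weak}, this gives
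\begin{equation}\label{eq:limit}
\lim_{k\to\mathcal U}\E Z_k=\psi\big((\|x_i\|)_i\big),\qquad
\lim_{k\to\mathcal U}\Var Z_k\leq8\max_i\|x_i\|\cdot\psi\big((\|x_i\|)_i\big).
\end{equation}

By Krivine's theorem \cite{Kr}, there is $p\in[1,\infty]$ such that $\ell_p$ is block finitely representable in $(c_{00},\psi)$. Finite cotype gives $p<\infty$. Fix a finite-dimensional $E\subseteq D$, a small $\eps>0$, and a finite $\eps$-net $\mathcal N$ in the unit sphere of $E\oplus_pE$. For $n\in\Nat$, choose disjoint blocks $u_1,\ldots,u_{2n}$ with
\[
(1-\eps)\|t\|_p\leq\psi\Big(\sum_it_iu_i\Big)\leq(1+\eps)\|t\|_p,\qquad t\in\Rea^{2n}.
\]
Put $a=n^{-1/p}\sum_{i\leq n}u_i$ and $b=n^{-1/p}\sum_{i>n}u_i$. All coordinates of $a$ and $b$ have modulus at most $2n^{-1/p}$. Consider the random linear map
\[
T_k(x,x')=\sum_ih_i^k(a_ix+b_ix'),\qquad (x,x')\in E\oplus_pE .
\]
Let $(x,x')\in\mathcal N$. By \eqref{eq:limit}, the mean of $\|T_k(x,x')\|$ tends along $\mathcal U$ to $\psi(\|x\|a+\|x'\|b)\in[1-\eps,1+\eps]$, and the limit of its variance is at most $32n^{-1/p}$. Take $n$ with $32n^{-1/p}|\mathcal N|<\eps^2$. By Chebyshev's inequality, some realization of some $T_k$ satisfies $|\|T_k(x,x')\|-1|\leq3\eps$ on all of $\mathcal N$. By the usual net argument, it is a $\delta$-embedding with $\delta\to0$ as $\eps\to0$.

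Thus $X\oplus_pX$ is finitely representable in $X$. Uniform convexity excludes $p=1$.
\end{proof}

\section{\Fr\ spaces which contain their own $\ell_p$-sums}

The goal of this section is the following theorem, which is the core of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:Lp}
Let $X$ be a reflexive \Fr\ space and $p\in[1,\infty]$. If $X\oplus_pX$ is finitely representable in $X$, then $1<p<\infty$ and $X\equiv L_p[0,1]$.
\end{theorem}

Fix such $X$ and $p$ until the theorem is proved. By Fact~\ref{fact:uc} we have $1<p<\infty$. Let $J$ be the duality map for this exponent. By Fact~\ref{fact:fraisse}(a) and induction, $X$ contains $\ell_p^n(X)$ isometrically for every $n$. Hence every Bochner space $L_p(\mu;X)$ is finitely representable in $X$.

\subsection{Additivity of the duality map}
We call vectors $y_1,\ldots,y_k$ \emph{$p$-orthogonal} if $\|\sum_it_iy_i\|^p=\sum_i|t_i|^p\|y_i\|^p$ for all $t\in\Rea^k$.

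\begin{proposition}\label{prop:additive}
If $y_1,\ldots,y_k\in X$ are $p$-orthogonal, then $J(\sum_iy_i)=\sum_iJy_i$.
\end{proposition}
\begin{proof}
By induction it is enough to treat two nonzero $p$-orthogonal vectors $a$ and $b$. Fix $w\in X$ and put
\[
F=\Span\{a,b,w\},\qquad \gamma=(Ja+Jb)(w),\qquad \beta=J(a+b)(w)-\gamma .
\]
We have to show that $\beta=0$. Note that
\begin{equation}\label{eq:edge}
J(sa+tb)(w)=st\beta+sJa(w)+tJb(w),\qquad s,t\in\{0,1\}.
\end{equation}

Let $m\in\Nat$ and $n=2^{m-1}$. Call a vertex of the cube $V=\{0,1\}^m$ even or odd according to the sum of its coordinates. Let $Z$ be the space spanned by $p$-orthogonal vectors $(e_v)_{v\in V}$, where $\|e_v\|=\|a\|$ for even $v$ and $\|e_v\|=\|b\|$ for odd $v$.

For $i\leq m$, the $n$ edges in direction $i$ partition $V$, and each of them joins an even vertex to an odd one. Let $Y_i$ be the $\ell_p$-sum of copies of $F$ indexed by these edges. Send $e_v$ to the summand of the edge containing $v$, as $a$ if $v$ is even and as $b$ if $v$ is odd. This embeds $Z$ isometrically into $Y_i$. Let $w_i\in Y_i$ be the vector all of whose coordinates equal $w$, so that $\|w_i\|=n^{1/p}\|w\|$. By Lemma~\ref{lem:amalg}, we may assume that $Z\subseteq Y_i\subseteq X$ for all $i$.

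For $A\subseteq V$ put $x_A=\sum_{v\in A}e_v$. The number $Jx_A(w_i)$ can be computed in $Y_i$, where the duality map acts coordinatewise. By \eqref{eq:edge},
\[
(Jx_A+Jx_{V\setminus A})(w_i)=n\gamma+\beta\cdot\#\{\text{edges in direction $i$ inside $A$ or inside $V\setminus A$}\}.
\]
Given $\sigma\in\{-1,1\}^m$, take $A=\{v\colon\prod_i\sigma_i^{v_i}=1\}$ and $f_\sigma=Jx_A+Jx_{V\setminus A}$. The two ends of an edge in direction $i$ lie on the same side if and only if $\sigma_i=1$. Therefore
\[
f_\sigma(w_i)=n\Big(\gamma+\beta\,\frac{1+\sigma_i}{2}\Big),\qquad
\|f_\sigma\|\leq2\big(n(\|a\|^p+\|b\|^p)\big)^{1-1/p}.
\]
The space $X$ has some type $r>1$. Averaging over $\sigma$, we obtain
\[
\frac{mn|\beta|}{2}=\Big|\E_\sigma f_\sigma\Big(\sum_{i=1}^m\sigma_iw_i\Big)\Big|
\leq Cn^{1-1/p}\cdot m^{1/r}n^{1/p}=Cnm^{1/r},
\]
where $C$ does not depend on $m$. Letting $m\to\infty$ gives $\beta=0$.
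\end{proof}

For $p\neq2$ there is an elementary converse.

\begin{lemma}\label{lem:converse}
Let $p\neq2$. If $J(\sum_it_ix_i)=\sum_iJ(t_ix_i)$ for all $t\in\Rea^k$, then $x_1,\ldots,x_k$ are $p$-orthogonal.
\end{lemma}
\begin{proof}
On $(0,\infty)^k$, the function $\frac1p\|\sum_it_ix_i\|^p$ has $j$-th partial derivative $\sum_it_i^{p-1}Jx_i(x_j)$, so it is smooth there. Equality of mixed derivatives gives $t_i^{p-2}Jx_i(x_j)=t_j^{p-2}Jx_j(x_i)$ for $i\neq j$. Since $p\neq2$, this forces $Jx_i(x_j)=0$. Now evaluate $\sum_iJ(t_ix_i)$ at $\sum_jt_jx_j$.
\end{proof}

\subsection{Contractive projections and the proof of Theorem~\ref{thm:Lp}}\label{subsec:end}

\begin{lemma}\label{lem:complemented}
Let $\mu$ be a probability measure and let $W$ be $\Rea$ or $X$. Every subspace of $X$ isometric to $L_p(\mu;W)$ is $1$-complemented.
\end{lemma}
\begin{proof}
First, every isometric copy of $W$ in $X$ is $1$-complemented. For $W=\Rea$ this is the Hahn--Banach theorem. If $T\colon X\to X$ is an isometric embedding, the \Fr\ property gives $g_n\in\Iso(X)$ converging pointwise to $T$. A cluster point $S$ of $(g_n^{-1})$ in the weak operator topology is a contraction with $ST=\mathrm{Id}$, so $TS$ is the required projection.

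Now regard $L_p(\mu;W)$ as a subspace of $X$. Let $A_1,\ldots,A_k$ be a partition into sets of positive measure. By Proposition~\ref{prop:additive},
\[
J\Big(\sum_i\chi_{A_i}W\Big)=\sum_iJ(\chi_{A_i}W).
\]
The right-hand side is a linear subspace, by the first paragraph and Lemma~\ref{lem:calvert}. These subspaces form a directed family. Since $J$ is a homeomorphism, the closure of their union is $J(L_p(\mu;W))$. Apply Lemma~\ref{lem:calvert} once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
We know that $L_p[0,1]$ is finitely representable in $X$. By Fact~\ref{fact:fraisse}(c), it suffices to show that every finite-dimensional $E\subseteq X$ embeds almost isometrically into $L_p[0,1]$.

Fix an auxiliary inner product on $E$ with an orthonormal basis $e_1,\ldots,e_n$. Let $O$ be its orthogonal group, with the Haar probability measure, and let $Y_1=L_p(O;X)$. For $e\in E$ define $\hat e\in Y_1$ by $\hat e(U)=Ue$. The norm of $\hat e$ is invariant under rotations of $e$, so $H=\{\hat e\colon e\in E\}$ is a Euclidean space. Hence $H$ also embeds isometrically into $Y_2=L_p[0,1]$, by means of Gaussian variables. By Lemma~\ref{lem:amalg}, we may assume that
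\[
H\subseteq Y_1\cap Y_2,\qquad Y_1,Y_2\subseteq X .
\]

Let $y_1,\ldots,y_k\in Y_1$ be $p$-orthogonal. We claim that for almost every $U\in O$,
\begin{equation}\label{eq:fibre}
J\Big(\sum_it_iy_i(U)\Big)=\sum_iJ(t_iy_i(U))\qquad\text{for all }t\in\Rea^k .
\end{equation}
Indeed, for $y,w\in Y_1$ we have $Jy(w)=\int_OJ(y(U))(w(U))\,dU$. Apply Proposition~\ref{prop:additive} to the vectors $t_iy_i$, and test against $w=\chi_Ax$ with $x$ in a countable dense subset of $X$. This gives \eqref{eq:fibre} almost everywhere for each rational $t$. Continuity in $t$ proves the claim.

If $p=2$, apply the claim to the orthogonal basis $\hat e_1,\ldots,\hat e_n$ of $H$. It follows that $J$ is linear on $E$. Hence $\|e\|^2=Je(e)$ is a quadratic form, and $E$ is Euclidean.

Let $p\neq2$. By Lemmas~\ref{lem:complemented} and~\ref{lem:calvert}, the space $Y=Y_1\cap Y_2$ is $1$-complemented in $X$, and so in $Y_2=L_p[0,1]$. By And\^o's theorem \cite{An}, $Y$ is isometric to some $L_p(\nu)$. Let $\eps>0$. Approximating by simple functions in $L_p(\nu)$, we find $p$-orthogonal $y_1,\ldots,y_k\in Y$ and vectors $z_j\in\Span\{y_1,\ldots,y_k\}$ with
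\[
\sum_{j=1}^n\int_O\|Ue_j-z_j(U)\|^p\,dU<\eps^p .
\]
Choose $U$ for which \eqref{eq:fibre} holds and $\|Ue_j-z_j(U)\|<\eps$ for all $j$. By Lemma~\ref{lem:converse}, the vectors $y_i(U)$ span a space isometric to some $\ell_p^{l}$. The linear map $Ue_j\mapsto z_j(U)$ sends $E$ into this space. Since $(Ue_j)_j$ is an orthonormal basis, this map differs from the inclusion $E\subseteq X$ by at most $C\eps$, where $C$ depends only on $E$ and the inner product. As $\eps$ was arbitrary, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication (1)$\Rightarrow$(2) is in \cite{GM,GP}, the implication (1)$\Rightarrow$(4) is in \cite{KM}, and (2)$\Rightarrow$(3) is trivial. Each of (3) and (4) implies (5), by Theorem~\ref{thm:sums}. Finally, (5) and Theorem~\ref{thm:Lp} give $X\equiv L_p[0,1]$. The values $p=4,6,\ldots$ cannot occur, because these spaces are not \Fr.
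\end{proof}

A $QSL_p$-space is a subspace of a quotient of an $L_p$-space.

\begin{corollary}\label{cor:QSL}
Let $p\in(1,2)\cup(2,\infty)$. There is no \Fr\ $QSL_p$-space in which all $QSL_p$-spaces are finitely representable. In particular, a generic $QSL_p$-space cannot be \Fr.
\end{corollary}
\begin{proof}
The class consists of reflexive spaces and is closed under $\ell_p$-sums, so such a space would be $L_p[0,1]$ by Theorem~\ref{thm:Lp}. But some $QSL_p$-spaces are not finitely representable in $L_p[0,1]$, see \cite[Subsection~2.2]{CDDK}. The last assertion follows from \cite[Proposition~1.8]{CDDK}.
\end{proof}

\section{\Fr\ spaces with smooth norms}

We now turn to Theorem~\ref{thm:C}. Throughout this section $X$ is a \Fr\ space with a $C^3$-smooth norm. We put $N(x)=\|x\|^2$ and $J=\frac12N'$. For $x\neq0$ we put $Q_x=J'(x)$, a positive semidefinite form. For a symmetric bilinear form $B$, we write $B(z)$ for $B(z,z)$ and $Bz$ for $B(z,\cdot)$. The letter $C$ denotes constants independent of the parameters that will tend to a limit.

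The third derivative of $N$ is bounded near one unit vector. By almost transitivity it is bounded on $S_X$. By homogeneity, $J$ is therefore Lipschitz on $X$, and
\begin{equation}\label{eq:taylor}
\|Q_x-Q_y\|\leq C\|x-y\|,\qquad\|J(x+z)-Jx-Q_xz\|\leq C\|z\|^2
\end{equation}
for $x,y\in S_X$ and $z\in X$. In particular, $X$ has type $2$ and is reflexive. By Fact~\ref{fact:uc} it is uniformly convex.

\subsection{Even exponents}

\begin{proposition}\label{prop:even}
If $q\geq4$ is an even integer, then $\ell_q$ is not finitely representable in $X$.
\end{proposition}
\begin{proof}
Otherwise $X$ contains $\ell_q^q$ isometrically. Index the coordinates by $0\leq j<q$. Call $(x,y)$ a \emph{Euclidean pair} if $\|sx+ty\|^2=s^2+t^2$ for all $s,t$. The sum $\sum_j\cos^q(\theta-\pi j/q)$ does not depend on $\theta$. So for a suitable $c>0$, the vectors
\[
z=c\,(\sin(\pi j/q))_j,\qquad z'=c\,(\cos(\pi j/q))_j
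\]
form a Euclidean pair.

For a unit vector $x\in\ell_q^q$, the pair $(x,y)$ is Euclidean if and only if the $q$ sums $\sum_jx_j^{q-i}y_j^i$, $1\leq i\leq q$, take prescribed values. Their gradients in $y$ at $(z,z')$ are linearly independent, because a nonzero binary form of degree $q-1$ cannot vanish on $q$ distinct lines. By the implicit function theorem, every unit vector $x\in\ell_q^q$ near $z$ belongs to a Euclidean pair $(x,y)$ with $\|y-z'\|\leq C\|x-z\|$.

Let $a$ be the unit vector with index $0$. Then $\|z+\tau a\|^q=1+\tau^q$, so $Q_z(a)=0$ and hence $Q_za=0$. Also $Jz'(z)=0$ and $Jz'(a)=\gamma$, where $\gamma=c^{q-1}$. For small $\tau>0$, let $x_\tau$ be the normalization of $z+\tau a$, and let $y_\tau$ be its Euclidean partner found above. By \eqref{eq:taylor}, $\|Jx_\tau-Jz\|\leq C\tau^2$.

Put $g_0=\mathrm{Id}$. By the \Fr\ property, we can choose $g_{i+1}\in\Iso(X)$ recursively so that $(g_{i+1}z,g_{i+1}z')$ is within $\tau^2$ of $(g_ix_\tau,g_iy_\tau)$. The unit vectors $u_i=g_iz$ and $v_i=g_iz'$ satisfy
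\begin{gather*}
\|u_{i+1}-u_i\|+\|v_{i+1}-v_i\|\leq C\tau,\qquad \|Ju_{i+1}-Ju_i\|\leq C\tau^2,\\
Jv_i(u_{i+1}-u_i)\geq\gamma\tau-C\tau^2 .
\end{gather*}
Let $t>0$ and $n=\lfloor t/\tau\rfloor$. For $i\leq n$ we have $\|Jv_i-Jz'\|\leq Ct$. Therefore
\[
Jz'(u_n-z)\geq n\tau(\gamma-C\tau-Ct),\qquad\|Ju_n-Jz\|\leq Ct\tau .
\]
Fix $t$ with $Ct<\gamma/2$ and let $\tau\to0$. Then $Ju_n\to Jz$ while $u_n$ stays away from $z$. This contradicts uniform convexity.
\end{proof}

\subsection{Renormings of the Hilbert space}

\begin{theorem}\label{thm:C3}
If $X$ is isomorphic to $\ell_2$, then $X\equiv\ell_2$.
\end{theorem}

Suppose, towards a contradiction, that $K=d_{BM}(X,\ell_2)^2\in(1,\infty)$. We first find a Euclidean plane on which $J$ is linear but along which the second derivative varies.

\begin{lemma}\label{lem:plane}
There are a plane $P\subseteq X$ and centered Gaussian vectors $W_k$, each with values in a finite-dimensional subspace of $X$, such that:
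\begin{enumerate}[(i)]
\item $P$ is Euclidean and $J$ is linear on $P$;
\item $\E\|W_k\|^2\leq K$ and $\sup_{\|f\|\leq1}\E f(W_k)^2\to0$;
\item the functions $\varphi_k(x)=\E Q_x(W_k)$ converge uniformly on $S_P$ to a nonconstant continuous function $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of symmetric bilinear forms $B$ with $B\leq N\leq KB$. It is nonempty, invariant under $\Iso(X)$ and compact for pointwise convergence. By the minimality of $K$, each $B\in\mathcal C$ has supremum $1$ and infimum $1/K$ on $S_X$. Almost transitivity and compactness then give, for each $x\in S_X$, forms $L_x\in\mathcal C$ and $U_x\in K\mathcal C$ with $L_x(x)=U_x(x)=1$.

Let $B\in\mathcal C$, and let $\Delta$ be $N-B$ or $KB-N$. Then $\Delta\geq0$, and Taylor's formula with \eqref{eq:taylor} yields
\begin{equation}\label{eq:contact}
\|\Delta'(x)\|\leq C\Delta(x)^{1/2},\qquad\Delta''(x)(z,z)\geq-C\Delta(x)^{1/3},\qquad x,z\in S_X .
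\end{equation}
For the second estimate, use $\Delta(x+tz)+\Delta(x-tz)\geq0$ and optimize in $t$. In particular, $L_xx=U_xx=Jx$.

By \cite[Section~7]{LP}, $K$ is the least constant such that $\sum\|x_i\|^2\leq K\sum\|y_j\|^2$ whenever $\sum f(x_i)^2\leq\sum f(y_j)^2$ for all $f\in X^*$. So for $0<\eta<K-1$ there are independent random unit vectors $u$ and $v$, with finitely many values, such that
\begin{equation}\label{eq:domination}
(K-\eta)\,\E B(u)\leq\E B(v)\qquad\text{for every positive semidefinite form }B .
\end{equation}
For $B\in\mathcal C$ we have $B(u)\geq1/K$ and $B(v)\leq1$. Hence
\begin{equation}\label{eq:slack}
\E(1-B(v))\leq\eta,\qquad\E(KB(u)-1)\leq\eta .
\end{equation}
Let $W$ be a centered Gaussian vector with the same covariance as $v$. Then $\E\|W\|^2\leq K$. Every $f\in S_{X^*}$ equals $Jy$ for some $y\in S_X$, and
\[
(1-1/K)f(v)=(L_yv-Jv)(y)-(K^{-1}U_yv-Jv)(y).
\]
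By \eqref{eq:contact} and \eqref{eq:slack}, $\E f(W)^2=\E f(v)^2\leq C\eta$.

Put $d_1(u,v)=(1-L_u(v))^{1/3}$ and $d_2(u,v)=(U_v(u)-1)^{1/3}$. By independence and \eqref{eq:slack}, both have mean at most $\eta^{1/3}$. So there are values $u_0$ of $u$ and $v_0$ of $v$ with
\[
d_1(u_0,v_0)+d_2(u_0,v_0)+\E d_1(u,v_0)+\E d_2(u_0,v)\leq4\eta^{1/3}.
\]
By \eqref{eq:contact}, $Q_{v_0}(u)\geq1-Cd_1(u,v_0)$ and $Q_{u_0}(v)\leq1+Cd_2(u_0,v)$. Using \eqref{eq:domination} for $B=Q_{v_0}$, we obtain
\[
\E Q_{v_0}(W)\geq K-C\eta^{1/3},\qquad\E Q_{u_0}(W)\leq1+C\eta^{1/3}.
\]

Now let $\eta=\eta_k\to0$, and write $W_k$ for the corresponding Gaussian vectors. By Fact~\ref{fact:fraisse}(b), we may move each configuration by an isometry and pass to a subsequence so that $(u_0,v_0)$ converges to a pair $(u_*,v_*)$. Passing to a further subsequence, $L_{u_0}$ and $U_{v_0}$ converge pointwise to forms $L$ and $U$, and the equi-Lipschitz functions $\varphi_k$ converge pointwise on $S_X$ to an even function $\varphi$.

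We have $\varphi(v_*)\geq K>1\geq\varphi(u_*)$, so $P=\Span\{u_*,v_*\}$ is a plane and (iii) holds. Moreover $L\leq N\leq U$, with equalities at $u_*$ and at $v_*$. Thus $Lx=Jx=Ux$ at these two points, and by linearity $Lx=Ux$ for all $x\in P$. Hence $N=L$ on $P$. Since $N-L\geq0$ vanishes on $P$, we get $Jx=Lx$ for all $x\in P$. This is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C3}]
We perturb $P$ to an almost Euclidean plane on which $J$ is not almost linear.

Write $S_P=\{e_\theta\colon\theta\in\Rea\}$, with $\theta$ the Euclidean angle, and put $\psi(\theta)=\varphi(e_\theta)\cos\theta$. If $\psi$ were a trigonometric polynomial of degree at most $1$, then $\psi(\pm\pi/2)=0$ would force $\varphi$ to be constant on $S_P$. So there are an integer $l\geq2$ and $\beta\in\Rea$ with
\[
\kappa:=\frac1{2\pi}\int_0^{2\pi}\psi(\theta)\cos(l\theta+\beta)\,d\theta\neq0 .
\]

Fix $\eps\in(0,1)$. For $k\in\Nat$ put $\alpha=2\pi/k$ and $n=k^3$. By the \Fr\ property, there is $g\in\Iso(X)$ with $\|ge_\theta-e_{\theta+\alpha}\|\leq k^{-4}$ for all $\theta$. Then $\|g^je_\theta-e_{\theta+j\alpha}\|\leq1/k$ for $|j|\leq n$. Let $G_0,\ldots,G_{n-1}$ be independent copies of $W_k$. Define a random linear map $T\colon P\to X$ and random vectors $V_\theta$ by
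\begin{align*}
Te_\theta&=e_\theta+\frac{\eps}{\sqrt n}\sum_{j<n}\cos(\theta-j\alpha)\,g^jG_j,\\
V_\theta&=\frac1{\sqrt n}\sum_{j<n}\cos\big(l(\theta-j\alpha)+\beta\big)\,g^jG_j .
\end{align*}
The space $X$ has type $2$, and the moments of a Gaussian vector are equivalent. So the fourth moments of $\|T\|$, $\|V_\theta\|$ and $\|Te_\theta-e_\theta\|/\eps$ are bounded by a constant independent of $k$, $\theta$ and $\eps$. We compute in two ways the limit, as $k\to\infty$, of the mean of
\[
I=\frac1{2\pi}\int_0^{2\pi}J(Te_\theta)(V_\theta)\,d\theta .
\]

Put $M(\theta)=\E\|Te_\theta\|\in[1,C]$. After shifting the index $j$, the vector $gTe_\theta$ has the same distribution as $Te_{\theta+\alpha}$, up to two boundary terms and the error $ge_\theta-e_{\theta+\alpha}$. Hence $|M(\theta+\alpha)-M(\theta)|\leq Cn^{-1/2}$. As $M$ is $C$-Lipschitz, its oscillation is at most $Ck^{-1/2}$. By the Gaussian Poincar\'e inequality and Lemma~\ref{lem:plane}(ii),
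\[
\Var\|Te_\theta\|\leq\sup_{\|f\|\leq1}\E f(W_k)^2\to0 .
\]
The function $\theta\mapsto\|Te_\theta\|$ is $\|T\|$-Lipschitz, so $\sup_\theta|\|Te_\theta\|-M(0)|\to0$ in probability. By the \Fr\ property, the distance from $T$ to the set $\{M(0)h|_P\colon h\in\Iso(X)\}$ tends to $0$ in probability.

If $S$ belongs to this set, then $J(Se_\theta)$ is linear in $(\cos\theta,\sin\theta)$, by Lemma~\ref{lem:plane}(i). On the other hand, $V_\theta$ is linear in $(\cos l\theta,\sin l\theta)$. So $\int_0^{2\pi}J(Se_\theta)(V_\theta)\,d\theta=0$. Since $J$ is Lipschitz and the moments are bounded, we conclude that $\E I\to0$.

Next, expand $J(Te_\theta)$ around $e_\theta$ by \eqref{eq:taylor}. The constant term contributes nothing, because $V_\theta$ is centered. By independence of the $G_j$,
\[
\E J(Te_\theta)(V_\theta)=\frac\eps n\sum_{j<n}\cos(\theta-j\alpha)\cos\big(l(\theta-j\alpha)+\beta\big)\,\E Q_{e_\theta}(g^jG_j)+O(\eps^2),
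\]
with an implied constant independent of $k$. Here
\[
\E Q_{e_\theta}(g^jG_j)=\varphi_k(g^{-j}e_\theta)=\varphi(e_{\theta-j\alpha})+o(1)
\]
uniformly in $\theta$ and $j$. Integrating over $\theta$ gives $\E I=\eps\kappa+O(\eps^2)+o(1)$. Together with $\E I\to0$, this yields $|\kappa|\leq C\eps$ for every $\eps\in(0,1)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:Cinfty}
If the norm of $X$ is $C^\infty$-smooth, then $X\equiv\ell_2$.
\end{corollary}
\begin{proof}
Deville's theorem \cite{De} states that a space with a $C^\infty$-smooth bump function which does not contain $c_0$ has cotype $q$ and contains $\ell_q$ isomorphically, for some even integer $q$. It applies to $X$, which is reflexive. By Krivine's theorem, $\ell_q$ is then finitely representable in $X$, so $q=2$ by Proposition~\ref{prop:even}. Thus $X$ has type $2$ and cotype $2$, and it is isomorphic to $\ell_2$ by Kwapie\'n's theorem. Now apply Theorem~\ref{thm:C3}.
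\end{proof}

\section{Open questions and remarks}

By Theorem~\ref{thm:A}, the reflexive case of the problem from \cite{FLMT} is equivalent to the following question.

\begin{question}
Is the isometry group of every reflexive \Fr\ space amenable?
\end{question}

Less would be enough, since our proof uses only the conclusion of Lemma~\ref{lem:day}. The first case to decide seems to be that of Theorem~\ref{thm:C3} without the smoothness assumption. Smoothness enters there through \eqref{eq:taylor}, which keeps the second derivative under control after the random perturbation.

\begin{question}
Is every \Fr\ space isomorphic to $\ell_2$ isometric to $\ell_2$?
\end{question}

Corollary~\ref{cor:QSL} does not answer \cite[Question~4]{CDDK}. A generic $QSL_p$-space would only have to satisfy the weaker amalgamation property from \cite{CRD}. Theorem~\ref{thm:Lp} does not extend to that setting, as the spaces $L_p(L_q)$ treated in \cite{CRD} show.

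\end{document}
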